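\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{Quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Higher order shifted sums]{Higher order shifted sums of almost primes and of Hecke eigenvalue squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic formulas for shifted sums with any number of factors, on average over a single shift $h$ in a very short range. The main case is the Hardy--Littlewood formula for the number of $n\in(X,2X]$ such that $n,n+h,\dots,n+(r-1)h$ are all products of two primes. It holds for almost all $h\le(\log X)^{C}$ when the smaller primes have a prescribed polylogarithmic size, and for almost all $h\le X^{1/\log\log X}$ without restriction. We also evaluate
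$$\sum_{X<n\le 2X}\lambda_f(n)^2\lambda_f(n+h)^2\cdots\lambda_f(n+(r-1)h)^2$$
for almost all $h\le H$ once $\log H/\log\log X\to\infty$. These results come from a Type II estimate against arbitrary nilsequences in almost all intervals of length $(\log X)^{180}$. Its proof uses the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Write $\lambda_f(n)$ for the normalized Hecke eigenvalues of a holomorphic Hecke cusp form $f$ on $SL(2,\Z)$. The function $\lambda_f(n)^2$ is multiplicative. It is at most $d_2(n)^2$ by Deligne's theorem, and it has a mean value $c_f>0$ by the work of Rankin and Selberg. Kim evaluated its shifted sums on average by the circle method.

\begin{Quoted}[\cite{Kim}]
If $X^{2/3+\epsilon}\le H\le X^{1-\epsilon}$, then for suitable constants $B_h$ the formula
$$\sum_{X\le n\le 2X}\lambda_f(n)^2\lambda_f(n+h)^2=B_hX+O\big(X(\log X)^{-A}\big)$$
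fails for only $O(H(\log X)^{-3A})$ values of $h\le H$.
\end{Quoted}

\noindent The models for this problem are the additive divisor problem and the Hardy--Littlewood conjecture. For two factors, very short averages are understood. Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT1} found the leading term of $\sum d_k(n)d_l(n+h)$ for almost all $h$ up to a power of $\log X$, and Walsh \cite{Wa2} has now done so for each fixed $h$. Evans \cite{Ev} counted the $n$ for which $n$ and $n+h$ are products of two primes, one of them of restricted size, for almost all $h\le(\log X)^{19+\epsilon}$.

With three or more factors, nilsequences take the place of additive characters, and the known ranges are far longer. The best result we know is due to Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen.

\begin{Quoted}[{\cite[Section 1.3]{MRSTT}}]
Fix $k,r\ge2$ and $\epsilon>0$, and let $H\le X^{1-\epsilon}$. The sum $\sum_{n\le X}F(n)F(n+h)\cdots F(n+(r-1)h)$ has its conjectured leading term for almost all $h\le H$ if $F=\Lambda$ and $H\ge X^{1/3+\epsilon}$, or if $F=d_k$ and $H\ge X^{\epsilon}$.
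\end{Quoted}

\noindent Its proof rests on a Type II estimate in which both variables exceed a power of $X$. Such an estimate does not apply to a typical product of two primes, whose smaller factor is $X^{o(1)}$. Here we bring the short variable and the range of $h$ down to fixed powers of $\log X$.

\subsection{Main results}
Call a multiplicative function $g$ \emph{admissible} if $0\le g\le d_2^A$ for some $A$, and if there is $\kappa>0$ such that
\begin{equation}\label{adm}
\sum_{p\le y,\ p\equiv a\ (q)}g(p)\sim\frac{\kappa y}{\varphi(q)\log y}\qquad(y\to\infty)
\end{equation}
for all fixed coprime $a,q$. The functions $1$ and $\lambda_f^2$ are admissible, the latter by the prime number theorem for Rankin--Selberg $L$-functions \cite[Chapter 5]{IK}. Put $M_g(X)=X^{-1}\sum_{m\le X}g(m)$. A \emph{weight} is a function of one of the following two kinds, with $g$ admissible:
$$\text{(I)}\quad b(m)=\frac{g(m)}{M_g(X)},\qquad\qquad\text{(II)}\quad b(m)=\frac{g(m)\log X}{\kappa}\,1_{m\text{ prime}}.$$
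Its local density $b_\ell$ at a prime $\ell$ is the function on $\Z_\ell$ with integral $1$ that is proportional to $g(\ell^{v_\ell(x)})$ in case (I), and to $1_{\ell\nmid x}$ in case (II). We write $p\sim P$ for $P<p\le2P$, and for any function $b$ we put
$$b^{[P]}(n)=\frac1{L_P}\sum_{p\mid n,\ p\sim P}b(n/p),\qquad L_P=\sum_{p\sim P}\frac1p .$$

\begin{Th}\label{main}
Fix $r\ge2$, distinct integers $a_1,\dots,a_r\ge0$ and weights $b_1,\dots,b_r$, and let
$$\fS(h)=\prod_\ell\fS_\ell(h),\qquad \fS_\ell(h)=\int_{\Z_\ell}\prod_{j=1}^r b_{j,\ell}(x+a_jh)\,dx .$$
There is a constant $C$ such that, if $H\le X$, $(\log X)^C\le P_j\le H^{1/13}$ and $P_j=X^{o(1)}$, then
\begin{equation}\label{maineq}
\sum_{1\le h\le H}\Big|\sum_{X<n\le2X}\prod_{j=1}^r b_j^{[P_j]}(n+a_jh)-\fS(h)X\Big|=o(HX)
\end{equation}
as $X\to\infty$. This remains true if one of the functions $b_j^{[P_j]}$ is replaced by $b_j$.
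\end{Th}

\noindent For example, take weights of kind (II) with $g=1$. Then $\fS(h)$ is the Hardy--Littlewood singular series of $\{a_1h,\dots,a_rh\}$. Put $P=(\log X)^C$. For almost all $h\le(\log X)^{13C}$, the number of $n\in(X,2X]$ such that every $n+a_jh$ is a product of two primes, one of them in $(P,2P]$, is
$$\big(\fS(h)+o(1)\big)X\Big(\frac{\log2}{\log P\,\log X}\Big)^r .$$
By the last assertion of the theorem, we can also count such patterns with one term prime.

The main step is the following estimate. Nilmanifolds and polynomial sequences are as in \cite{GT2}.

\begin{Th}[Type II estimate]\label{typeII}
Let $(\log X)^{30}\le P\le H^{1/6}$ and $H\le X^{3/4}$. Let $\beta=\beta_X$ satisfy $|\beta|\le1$ and
\begin{equation}\label{meanzero}
\sum_{m\in J}\beta(m)=o(X/P)
\end{equation}
uniformly for arithmetic progressions $J\subset[X/4P,4X/P]$. Fix a filtered nilmanifold $G/\Gamma$ and a Lipschitz function $\psi$ on it. Then
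$$\int_X^{2X}\sup_{\g,J}\Big|\sum_{n\in J}\beta^{[P]}(n)\psi(\g(n)\Gamma)\Big|\,dx=o(HX),$$
where $\g$ runs over polynomial sequences in $G$ and $J$ over progressions in $(x,x+H]$.
\end{Th}

\begin{Rem}
The exponents in Theorem \ref{typeII} do not depend on $G$. For comparison, the Liouville function was shown to be orthogonal to nilsequences in almost all intervals of length $X^\epsilon$ in \cite{MRTTZ}. For linear phases, Pilatte \cite{Pi} reached the length $\exp((\log X)^{2/5+\epsilon})$, and Walsh \cite{Wa1} reached every $H$ with $\log H/\log\log X\to\infty$ under the generalized Riemann hypothesis.
\end{Rem}

\begin{Rem}
We obtain no rate of convergence, whereas \cite{Kim} saves any power of $\log X$ in its range. We prove nothing about an individual $h$.
\end{Rem}

\subsection{Sketch of proof}
The one deep input about primes is the following theorem, from a preprint of September 2026. Any fixed zero-free half-plane would serve, with another exponent in place of $30$.

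\begin{Quoted}[\cite{OA}]
No Dirichlet $L$-function vanishes in $\Re s>7/8$.
\end{Quoted}

\noindent Sections 2 and 5 deduce Theorem \ref{main} from Theorem \ref{typeII} by the transference method of Green and Tao \cite{GT1}. To explain Theorem \ref{typeII}, suppose that $\beta^{[P]}$ correlates with $e(\theta_xn)$ near many points $x$. As in \cite{MRT2}, one obtains a graph whose edges join $x$ to $y=x/p$, and on each edge $p\theta_x-\theta_y$ is close to an integer $k$. We want to solve the equations $p\sigma(x)-\sigma(y)=k$ exactly. The difficulty is that the graph has diameter about $\log X/\log P$.

In Section 3 we solve these equations modulo an auxiliary prime $\ell\sim P$. The edges labelled $\ell$ dictate $\sigma\bmod\ell$ on a positive proportion of the vertices. Because the graph expands, this partial solution extends to all but a proportion $O(P^{-1/10})$ of the edges of a subgraph that does not depend on $\ell$. We can therefore use $(\log X)^2$ primes $\ell$ at once, and their product is so large that a rational solution must exist. Relations to large moduli and their use along cycles come from \cite{MRT2}. The lifting of frequencies by pairs of primes, and the use of zero-free regions in this problem, appear in \cite{Wa1,Pi}. The new point is the extension to almost the whole graph.

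In Section 4 we apply this to the coordinates of a polynomial sequence. The reduction to groups with one-dimensional centre follows \cite{MRSTT}. The exclusion of nonabelian groups is modelled on the study of approximate dilation invariance in \cite{MRTTZ}.

\subsection{Corollaries}
We need an upper bound. For a multiplicative function $\Theta\ge0$ and $w\ge1$, put
$$\Pi_w(\Theta)=\prod_{w<\ell\le X}\Big(1+\frac{\Theta(\ell)-1}{\ell}\Big).$$
The next lemma is the case of linear forms in Henriot's theorem \cite[Theorem 5]{He}.

\begin{Lemma}\label{upper}
Let $\Theta_1,\dots,\Theta_t$ be multiplicative, with $0\le\Theta_i(n)\le A^{\Omega(n)}$ and $\Theta_i(n)\ll_\epsilon n^\epsilon$. Let $q_im+c_i$ be pairwise non-proportional primitive forms with coefficients $X^{O(1)}$, positive on $(Y,2Y]$, where $X^{1/2}\le Y\le X^2$. Suppose that each prime $\ell\le w$ divides every $q_i$, and put $\Delta=\prod_iq_i\prod_{i<j}(q_ic_j-q_jc_i)$. Then, uniformly in $w$ and in the forms,
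$$\frac1Y\sum_{Y<m\le2Y}\prod_i\Theta_i(q_im+c_i)\ll\prod_{\ell\mid\Delta,\ \ell>w}\Big(1+\frac1\ell\Big)^{O(1)}\prod_i\Pi_w(\Theta_i).$$
\end{Lemma}

\noindent In particular
\begin{equation}\label{upperavg}
\sum_{h\le H}\sum_{X<n\le2X}\prod_j\Theta_j(n+a_jh)\ll HX\prod_j\Pi_1(\Theta_j).
\end{equation}

\begin{Cor}
Let $E_2$ be the set of products of two primes, and let $\fS(h)$ be the Hardy--Littlewood singular series. If $H\le X$ and $\log\log H\sim\log\log X$, then for almost all $h\le H$,
$$\#\{X<n\le2X:\ n+a_1h,\dots,n+a_rh\in E_2\}=\big(\fS(h)+o(1)\big)X\Big(\frac{\log\log X}{\log X}\Big)^r.$$
\end{Cor}

\begin{proof}
Let $P$ run over the powers of $2$ in $[(\log X)^C,H^{1/\log\log X}]$. Then $\sum_PL_P\sim\log\log X$. Summing \eqref{maineq} over $P_1,\dots,P_r$ gives the stated main term for those $n$ whose smaller prime factors all lie in these dyadic ranges.

For a set $S$ of primes up to $X^{1/10}$, let $y=1+\sum_{p\in S}1/p$. Let $\Theta$ be completely multiplicative, equal to $1/y$ on $S$, to $0$ on the other primes up to $X^{1/10}$, and to $1$ on larger primes. Then $\Pi_1(\Theta)\ll1/\log X$. Moreover $y\Theta(n)\ge1$ if $n>X$ lies in $E_2$ and its smaller factor is in $S$ or exceeds $X^{1/10}$. We may take $y\ll\log\log X$ to cover all of $E_2$, and $y=o(\log\log X)$ to cover the omitted integers. By \eqref{upperavg} these are negligible.
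\end{proof}

\begin{Cor}
Let $f_1,\dots,f_r$ be holomorphic Hecke cusp forms on $SL(2,\Z)$. Let $B_h=c_{f_1}\cdots c_{f_r}\fS(h)$, with $\fS$ formed from the weights of kind \textup{(I)} attached to the $\lambda_{f_j}^2$. If $H\le X$ and $\log H/\log\log X\to\infty$, then
$$\sum_{h\le H}\Big|\sum_{X<n\le2X}\prod_{j=1}^r\lambda_{f_j}(n+a_jh)^2-B_hX\Big|=o(HX).$$
\end{Cor}

\begin{proof}
Let $\mathcal P$ consist of the primes in a run of dyadic ranges allowed by Theorem \ref{main}, chosen so that $L=\sum_{p\in\mathcal P}1/p\to\infty$. The claim holds with each $g=\lambda_{f_j}^2$ replaced by $g^*(n)=L^{-1}\sum_{p\mid n,\,p\in\mathcal P}g(n/p)$. Integers divisible by some $p^2$ with $p\in\mathcal P$ are negligible by H\"older's inequality, if $C$ is large.

Fix $\epsilon>0$, and put $\mathcal P_0=\{p\in\mathcal P:g(p)<\epsilon\}$ and $L_0=1+\sum_{p\in\mathcal P_0}1/p$. The primes of $\mathcal P_0$ contribute at most $(L_0/L)\Theta(n)$ to $g^*(n)$, where $\Theta$ is obtained from $g$ by adding $1/L_0$ to its values on $\mathcal P_0$. Note that $\Pi_1(\Theta)\ll1$. The other primes contribute $g(n)a(n)/L$, where $a(n)$ is the sum of $1/g(p)$ over those that divide $n$. We have
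$$|a-(L-L_0)|\le\sqrt L\sum_\pm e^{\pm(a-L+L_0)/\sqrt L},\qquad \Pi_1\big(ge^{\pm a/\sqrt L}\big)\ll_\epsilon e^{\pm(L-L_0)/\sqrt L}.$$
By \eqref{upperavg}, replacing $g^*$ by $g$ costs $\big(O(L_0/L)+O_\epsilon(L^{-1/2})\big)HX$. The Sato--Tate law \cite{BLGHT} shows that $\limsup L_0/L\to0$ as $\epsilon\to0$.
\end{proof}

\section{Notation and the transference argument}

\subsection{Notation}
The letters $p$ and $\ell$ denote primes, $\E$ denotes an average, and $e(x)=e^{2\pi ix}$. All objects not described as fixed may depend on $X$.

In Sections 2 and 5, $w$ is a large fixed integer and $W=\prod_{\ell\le w}\ell^w$. Implied constants do not depend on $w$. We write $o_w(1)$ for a quantity whose absolute value has a $\limsup$, as $X\to\infty$, that tends to $0$ as $w\to\infty$. An integer, or its class modulo $W$ or $W^2$, is \emph{good} if no $\ell^w$ with $\ell\le w$ divides it. We write $m_{>w}$ for the part of $m$ made of primes above $w$. For a function $F$ on a range $x\asymp Y$, put
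$$\|F\|_{r,N}=\max_{c\text{ good}}\Big(\E_{x\asymp Y,\ x\equiv c\ (W^2)}\big\|j\mapsto F(x+W^2j)\big\|_{U^r[N]}^{2^r}\Big)^{1/2^r},$$
where $U^r[N]$ is the Gowers norm. Here $Y$ will be $X$ or $X/P$, and the constants in $x\asymp Y$ are arbitrary but fixed.

A weight $b$ factors for large $m$ as
$$b(m)=\tilde b(m)\prod_{\ell\le w}b_\ell(m),\qquad\tilde b(m)=b(m_{>w})\prod_{\ell\le w}b_\ell(1)^{-1},$$
and likewise $b^{[P]}=\tilde b^{[P]}\prod_{\ell\le w}b_\ell$. Let $Q$ be a fixed multiple of $W$, let $c$ be good, and let $I\subset[Y,2Y]$ be an interval of length $\gg Y$, where $Y=X^{1+o(1)}$. Then
\begin{equation}\label{means}
\E_{m\in I,\ m\equiv c\ (Q)}\,\tilde b(m)=\E_{x\in\widehat\Z,\ x\equiv c\ (Q)}\prod_{\ell\mid Q,\ \ell>w}b_\ell(x)+o(1).
\end{equation}
For kind (II) this is \eqref{adm}. For kind (I), Wirsing's theorem \cite{Wi} shows that $M_g(y)$ is asymptotic to a positive constant times $(\log y)^{-1}\prod_{\ell\le y}\sum_ig(\ell^i)\ell^{-i}$. It applies equally to $g1_{(\cdot,Q)=1}$, with the same constant. For a fixed nonprincipal character $\chi$, the identity $\log=1*\Lambda$ and \eqref{adm} give
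$$\sum_{m\le y}g(m)\chi(m)\log m=o\Big(y\sum_{m\le y}\frac{g(m)}m\Big)=o\big(yM_g(y)\log y\big).$$
We obtain \eqref{means} on separating the part of $m$ made of primes dividing $Q$.

\subsection{Majorants}

\begin{Lemma}\label{major}
Let $b$ be a weight and fix $D\ge1$. On the good integers of size $X^{1+o(1)}$ there are nonnegative functions with
$$\tilde b=b^\flat+b^\sharp,\qquad b^\flat\le C_D\nu,\qquad b^\sharp\le e^{-D/2}\nu^*,\qquad\tilde b\le\nu^*,$$
where $C_D$ is independent of $w$, and with the following property. Let $c_1,\dots,c_t$ be distinct integers, $t\le4^r$, and put
$$\Delta=\prod_{i<j}(c_i-c_j),\qquad\xi=\frac1w+\sum_{\ell\mid\Delta,\ \ell>w}\frac1\ell .$$
Let $n$ run over a class modulo $W^2$ in an interval of length $\asymp Y=X^{1+o(1)}$, with every $n+c_i\asymp Y$ good. Then
\begin{align}
\E_n\prod_i\nu_i(n+c_i)&=1+O_D\big(e^{O(\xi)}-1\big)+o(1),\label{lf}\\
\E_n\prod_i\nu_i^*(n+c_i)&\ll e^{O(\xi)}\quad\text{uniformly in }D.\label{ub}
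\end{align}
The factors may come from different weights and different values of $D$. Any factor may be replaced by $1$, and any factor may be subjected to an operation $[P]$ with $(\log X)^C\le P=X^{o(1)}$.
\end{Lemma}

\begin{proof}
We have $\tilde b(m)\ll\Theta(m_{>w})/\Pi$ with $\Pi=\Pi_w(\Theta)$. Here $\Theta=g$ for kind (I), and for kind (II) $\Theta$ is the indicator of the integers with no prime factor up to $X^{1/2}$. Put $R=X^{1/(10\cdot4^r)}$ and $z=R^{1/D}$, and let $m_z$ be the part of $m$ made of primes in $(w,z]$. Let $b^\flat$ be the restriction of $\tilde b$ to $m_z\le R^{1/2}$, and let $\nu^*(m)$ be a constant multiple of $\Theta(m_{>w})m_z^{1/\log z}/\Pi$. Since $\sum_{\ell\le z}(\ell^{1/\log z}-1)/\ell\ll1$, Lemma \ref{upper} gives \eqref{ub}.

Fix a smooth real function $\chi$, supported in $[-1,1]$ and equal to $1$ on $[0,1/2]$, and put
$$\nu_0(m)=\Big(\sum_{d\mid m_z}(\mu*\sqrt\Theta)(d)\,\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2 .$$
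If $m_z\le R^{1/2}$, then $\nu_0(m)=\Theta(m_z)\gg_D\Theta(m_{>w})$. To average a product of such functions, expand it and count $n$ in residue classes. The moduli are $O(W^2X^{1/5})$, so the error is negligible. Now write each $\chi$ as a Fourier integral. The main term becomes the integral, against rapidly decreasing functions of variables $\tau_i,\tau_i'$, of
$$\prod_{w<\ell\le R}\int_{\Z_\ell}\prod_iE_{i,\ell}\big(v_\ell(x+c_i)\big)\,dx .$$
Here $E_{i,\ell}=1$ if $\ell>z$. Otherwise $E_{i,\ell}(0)=1$, $|E_{i,\ell}(v)|\le(v+1)^{O(1)}$ and
$$E_{i,\ell}(1)=\Theta_i(\ell)+O\big(\min(1,(|\tau_i|+|\tau_i'|)\log\ell/\log R)\big).$$
The factor at $\ell$ equals $\prod_i\int E_{i,\ell}$ times $1+O(\ell^{-2}+1_{\ell\mid\Delta}\ell^{-1})$. Also
$$\prod_\ell\Big|\int E_{i,\ell}\Big|\ll_D(1+|\tau_i|+|\tau_i'|)^{O(1)}\Pi_w(\Theta_i).$$
So the mean $\bar\nu_0$ is $O_D(\Pi)$, and the average of the product differs from the product of the means by $O_D\big((e^{O(\xi)}-1)\prod_i\Pi_w(\Theta_i)\big)$. Thus $\nu=(\nu_0+\Pi)/(\bar\nu_0+\Pi)$ satisfies \eqref{lf}.

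If operations $[P]$ are present, fix the primes $p_i\mid n+c_i$ first. The integers $n$ for which some $p_i$ divides $\Delta$ have density $O((\log X)^{1-C})$. They contribute $o(1)$ by H\"older's inequality, if $C$ is large in terms of $r$ and $A$. In the remaining terms the $p_i$ are distinct. The arguments above then apply to the forms $(n+c_i)/p_i$, and the local factors at the $p_i$ are $1+O(1/p_i)$.
\end{proof}

\begin{Rem}\label{avg}
In our applications the $c_i$ are affine forms in variables that run over intervals of length at least $(\log X)^C$. Each difference $c_i-c_j$ has a nonzero coefficient free of primes above $w$. The primes above $(\log X)^2$ contribute $o(1)$ to $\xi$. Expanding over the others shows that $e^{O(\xi)}$ has average $1+O(1/w)+o(1)$. The terms with $\Delta=0$ contribute $(\log X)^{O(1)-C}=o(1)$. Hence \eqref{lf} has average $1+o_w(1)$ and \eqref{ub} has average $O(1)$.
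\end{Rem}

\subsection{The transference argument}
The following proposition will be proved in Section 5.

\begin{Prop}[Gowers norm estimate]\label{gowers}
Let $b$, $P$ and $H$ be as in Theorem \ref{main}, and let $N=\lfloor H^{1/2}\rfloor$. Then $\|\tilde b^{[P]}-1\|_{r,N}=o_w(1)$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{gowers}]
An integer that is not good has more than $w$ divisors made of primes up to $w$. Insert this multiplicative factor and argue as for \eqref{ub}, using Lemma \ref{upper} with $1$ in place of $w$. We find that the pairs $(n,h)$ for which some $n+a_jh$ is not good contribute $O(HX(\log w)^{O(1)}/w)$. The corresponding part of the integral $\prod_{\ell\le w}\fS_\ell(h)$ is $O((\log w)^{O(1)}/w)$. Since $\fS_\ell(h)=1+O(\ell^{-2}+1_{\ell\mid h}\ell^{-1})$, this finite product has average $O(1)$ over $h$, and it differs from $\fS(h)$ by $o_w(1)$ on average.

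The factors $b_{j,\ell}$ with $\ell\le w$ are constant on good classes. Put $F_j=\tilde b_j^{[P_j]}$. If one factor carries no operation $[P]$, let it be $F_r=\tilde b_r$. It suffices to show that
$$\E_{n,h}\,c(h)\Big(\prod_jF_j(n+a_jh)-1\Big)=o_w(1)$$
whenever $|c|\le1$ and $n,h$ are confined to classes modulo $W$ on which all $n+a_jh$ are good. By telescoping, we must bound
$$S_j=\E_{n,h}\,c(h)(F_j-1)(n+a_jh)\prod_{i>j}F_i(n+a_ih).$$
By \eqref{means}, $S_r=o(1)$. Let $j<r$. For $i>j$ replace $F_i$ by $(b_i^\flat)^{[P_i]}$, formed with a parameter $D$. Replace $F_j-1$ by $u=(b_j^\flat)^{[P_j]}-1$, formed with a parameter $D'>D$. By \eqref{ub} this costs $O(e^{-D/2})$. Write $\nu_i$ for the majorants after the operations $[P_i]$.

For $t_1,\dots,t_r\in[N]$ put $k_i=W^2t_i/(a_j-a_i)$ when $i\ne j$, and shift
$$n\mapsto n+W^2t_j-\sum_{i\ne j}a_ik_i,\qquad h\mapsto h+\sum_{i\ne j}k_i .$$
This preserves the classes, and it changes the average by $o(1)$. The argument of $u$ increases by $W^2(t_1+\dots+t_r)$. The $i$-th factor does not depend on $t_i$, and $c(h)$ does not depend on $t_j$. Average over the $t_i$ and apply the Cauchy--Schwarz inequality once for each of them, with the weights $\nu_i$. By Remark \ref{avg}, the $2^r$-th power of the absolute value of the modified average is
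\begin{equation}\label{box}
\ll_D\E_{n,h}\,\E_{t^0,t^1\in[N]^r}\ \mathcal W\prod_{\omega\in\{0,1\}^r}u\Big(n+a_jh+W^2\sum_it_i^{\omega_i}\Big),
\end{equation}
where $\mathcal W$ is the product of the $2^{r-1}$ resulting translates of each $\nu_i$ with $i>j$.

The shift $(n,h)\mapsto(n-a_jWt,h+Wt)$ leaves the arguments of $u$ unchanged. So we may replace $\mathcal W$ by its average $\overline{\mathcal W}$ over $t\in[N]$. Expanding the square and using Remark \ref{avg} gives
$$\E\,(\overline{\mathcal W}-1)^2\prod_\omega(\nu_j+1)\Big(n+a_jh+W^2\sum_it_i^{\omega_i}\Big)=o_w(1).$$
As $|u|\ll_{D'}\nu_j+1$, we may replace $\overline{\mathcal W}$ by $1$ at a cost of $o_w(1)$.

What remains of \eqref{box} is an average of $2^r$-th powers of box norms of $u(x+W^2\sum t_i)$ on $[N]^r$. Restriction to a product set does not increase an unnormalized box norm, and on a cyclic group the box norm of a function of $\sum t_i$ is its $U^r$ norm. So this average is $O(\|u\|_{r,rN}^{2^r})$. Splitting $[rN]$ into $r$ intervals and using Proposition \ref{gowers} and \eqref{ub}, we get $\|u\|_{r,rN}\ll e^{-D'/2}+o_w(1)$. Therefore
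$$S_j\ll e^{-D/2}+O_D(e^{-D'/2})+o_w(1).$$
Let $w$, $D'$ and $D$ tend to infinity in this order.
\end{proof}

\section{Relations between polynomials}

\noindent In Sections 3 and 4, $X,P,H$ are as in Theorem \ref{typeII}. We put
$$\eta=H/X,\qquad\varrho=P^{-1/20},\qquad I_x=[x(1-\eta),x(1+\eta)],\qquad\E_p=\frac1{L_P}\sum_{p\sim P}\frac1p .$$
Real numbers are measured by $dx/x$, and pairs $(x,p)$ with $x\in[X,3X]$ by $\E_p\int dx/x$. A function of $x$ is \emph{tame} if its supremum and its total variation are $X^{O(1)}$. A family of polynomials is tame if its coefficients are. A set of pairs is \emph{large} if it has measure $\gg1$ and its indicator is tame for each $p$.

All polynomials have bounded degree. We write $\phi\sim\phi'$ on $I_x$ if $\phi-\phi'$ is the sum of a polynomial that is integer valued on $\Z$ and a polynomial that is $O(1)$ on $I_x$. This notion is unchanged if $I_x$ is enlarged by a bounded factor. Suppose that $\deg\phi\le s$ with $s\ge1$, and let $\theta$ be $s!$ times the coefficient of $n^s$. If $\phi\sim0$, then $\|\theta\|\ll|I_x|^{-s}$, where $\|\cdot\|$ is the distance to $\Z$. Conversely, if $\|\theta\|\ll|I_x|^{-s}$, then subtracting multiples of $\binom ns$ and $(n-x)^s$ gives an equivalent polynomial of lower degree.

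\begin{Prop}\label{rigid}
Let $\phi_x$ and $\phi'_y$ be tame families of real polynomials. Suppose that $\phi_x(p\,\cdot)\sim\phi'_{y}$ on $I_y$, where $y=x/p$, for all $(x,p)$ in a large set. Then there are a positive integer $Q\ll1$, a real polynomial $\Phi$ with coefficients $X^{O(1)}$, and a large subset on which
$$Q\phi_x\sim\Phi(\cdot/x)\ \text{ on }I_x,\qquad Q\phi'_y\sim\Phi(\cdot/y)\ \text{ on }I_y .$$
\end{Prop}

\subsection{Expansion}

\begin{Lemma}\label{mix}
Let $f_1,f_2$ be tame and supported on $x\asymp X$ and $y\asymp X/P$ respectively. Let $\chi$ be a Dirichlet character of modulus $X^{O(1)}$. Then for every fixed $A$,
\begin{multline*}
\E_p\,\chi(p)\int f_1(x)f_2\Big(\frac xp\Big)\frac{dx}x\\
=\frac{1_{\chi\text{ principal}}}{L_P}\int_P^{2P}\!\!\int f_1(x)f_2\Big(\frac xv\Big)\frac{dx}x\frac{dv}{v\log v}+O\big(\varrho\|f_1\|_2\|f_2\|_2+X^{-A}\big).
\end{multline*}
The main term is $O(\|f_1\|_1\|f_2\|_1)$.
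\end{Lemma}

\begin{proof}
For $|t|\le X^{O(1)}$, the explicit formula and the zero-free half-plane give
$$\E_p\,\chi(p)p^{it}=\frac{1_{\chi\text{ principal}}}{L_P}\int_P^{2P}\frac{v^{it}\,dv}{v\log v}+O\big(P^{-1/8}(\log X)^2\big).$$
The error is $O(\varrho)$. Now apply Plancherel's theorem for the Mellin transform. The transforms of $f_1,f_2$ are $O(X^{O(1)}/|t|)$, so larger $t$ are negligible.
\end{proof}

We prove Proposition \ref{rigid} by induction on a bound $s$ for the degrees. The case $s=0$ is trivial. Let $s\ge1$, and let $\theta_x,\theta_y$ be $s!$ times the coefficients of degree $s$ in $\phi_x,\phi'_y$. It is enough to find $Q\ll1$ and $|T|\le X^{O(1)}$ such that
\begin{equation}\label{goal}
\|Q\theta_x-Tx^{-s}\|\ll H^{-s}
\end{equation}
on a large subset. Indeed $\|Q\theta_y-Ty^{-s}\|\ll(P/H)^s$ then follows from the hypothesis. So $Q\phi_x-T(\cdot/x)^s/s!$ and $Q\phi'_y-T(\cdot/y)^s/s!$ are equivalent to tame families of lower degree that satisfy the same relation.

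Cut the ranges of $x$ and $y$ into cells of measure $1/N$, where $N$ is a large fixed power of $X$. After discarding $o(N)$ cells, $\theta$ varies by at most $H^{-s}$ on each cell. We treat it as constant there and reduce it to $[0,1)$. The cells are the upper and lower vertices of a bipartite graph. Join cells $x$ and $y$ by an edge labelled $p$ if the points $x'\in x$ with $x'/p\in y$ and $(x',p)$ in the given set have measure at least $c/N$, for a small constant $c$. Let $K$ be the number of primes $p\sim P$. There are $\gg NK$ edges, and each vertex has at most two edges with a given label. Any set of $\gg NK$ edges gives a large subset. Each edge carries an integer $k\ll P^s$ with
\begin{equation}\label{approx}
p^s\theta_x-\theta_y=k+O\big((P/H)^s\big).
\end{equation}
By Lemma \ref{mix}, the number of edges between an upper set $S$ and a lower set $S'$ is
\begin{equation}\label{edges}
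e(S,S')\ll K\Big(\frac{|S||S'|}N+\varrho\sqrt{|S||S'|}\Big).
\end{equation}

\begin{Lemma}\label{pair}
Take a subgraph with at least $\delta NK$ edges, and let $\epsilon>0$ be small in terms of $\delta$. It has an upper set $\cA$ and a lower set $\cB$, both of size $\gg N$, which induce a graph with the following properties. Implied constants depend on $\delta$ and $\epsilon$.
\begin{enumerate}
\item[(a)] Every vertex has $\gg K$ edges.
\item[(b)] If $S$ contains at least a proportion $\epsilon$ of one side, then all but a proportion $\epsilon$ of the vertices on the other side have $\gg K$ edges into $S$.
\item[(c)] If $S$ contains at most a proportion $\epsilon$ of one side, then only $O(\varrho^2|S|)$ vertices have half or more of their edges into $S$.
\item[(d)] The graph is connected, with diameter $O(\log X/\log P)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Define the density of a pair of sets as $Ne(S,S')/(K|S||S'|)$. Suppose that a pair of density $d$ has subsets of relative size at least $\epsilon/2$ with density below $d/2$. By averaging, we may take these relative sizes to be $\epsilon/2+o(1)$. One of the three complementary blocks then has density at least $(1+\epsilon^2/9)d$, and we pass to it. By \eqref{edges}, sets of size $\gg N$ have density $O(1)$. So this process stops after boundedly many steps, at a pair of density $d\gg\delta$ with no such subsets.

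Next remove, one at a time, any vertex with fewer than $dKn/4N$ remaining edges, where $n$ is the size of the opposite side before these removals. Neither side loses a proportion $\epsilon/2$. Otherwise, at the first such moment, the removed part of that side and the remaining part of the other would have density below $d/2$. What is left satisfies (a) and (b).

Let $S'$ be the set of vertices described in (c). Then $e(S,S')\ge dKn|S'|/8N$ and $|S|\le\epsilon n$. For small $\epsilon$ the first term of \eqref{edges} accounts for at most half of this, so $|S'|\ll\varrho^2|S|$.

By (c), the set of vertices reached from a given one in $i$ steps grows by a factor $\gg P^{1/10}$ at each step, until it contains a proportion $\epsilon$ of a side. By (b), two further steps reach most of both sides. This proves (d).
\end{proof}

\subsection{Exact solutions}
We now study the system
\begin{equation}\label{system}
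p^s\sigma(x)-\sigma(y)=k,
\end{equation}
which has one equation for each edge.

\begin{Lemma}\label{modl}
There is a subgraph with $\gg NK$ edges, and there are $\gg K$ primes $\ell\sim P$, such that for each of these $\ell$ the system \eqref{system} can be solved modulo $\ell$ on all but $O(\varrho^2NK)$ edges of the subgraph.
\end{Lemma}

\begin{proof}
Delete the lower vertices of small degree. For some fixed $\delta>0$, at least $\delta NK$ edges remain and every lower vertex sees at least $\delta K$ labels. Our subgraph is the one induced by the sets $\cA,\cB$ of Lemma \ref{pair}, with $\epsilon\le\delta/2$.

Let $S_\ell$ be the set of $y\in\cB$ that have an edge labelled $\ell$ in the whole graph. Fix one such edge for each $y\in S_\ell$, and denote its upper end by $z_\ell(y)$ and its integer by $k_\ell(y)$. For at least $\delta K/2$ primes $\ell$ we have $|S_\ell|\ge\epsilon|\cB|$, and we keep only these. We shall extend the values $\sigma(y)=-k_\ell(y)\bmod\ell$ from $S_\ell$ along short walks.

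Consider a walk $y_0,x_1,y_1,x_2,y_2,x_3,y_3$ with labels $p_1,p_1',p_2,p_2',p_3,p_3'$. Put $U=(p_1p_2p_3)^s$ and $U'=(p_1'p_2'p_3')^s$. Eliminating the five inner vertices from the six equations \eqref{system} gives
$$U'\sigma(y_0)-U\sigma(y_3)=k^*$$
for an integer $k^*$. If $y_0,y_3\in S_\ell$, put
$$n=k^*+U'k_\ell(y_0)-Uk_\ell(y_3),$$
and call the pair formed by the walk and $\ell$ \emph{bad} if $\ell\nmid n$. The same elimination in \eqref{approx} shows that, with $z=z_\ell(y_0)$ and $z'=z_\ell(y_3)$,
\begin{equation}\label{key}
U'\theta_z-U\theta_{z'}=\frac n{\ell^s}+O(P^{3s}H^{-s})=\frac n{\ell^s}+O(P^{-3s}).
\end{equation}
Suppose that two pairs have the same labels and the same $z,z'$, but different primes $\ell$. By \eqref{key} their fractions $n/\ell^s$ are equal. These fractions are therefore integers, and neither pair is bad. So a bad pair has its prime $\ell$ determined by $z$, $z'$ and the labels. Moreover $z$ and the labels leave $O(1)$ choices for $z'$, and together with $\ell$ they leave $O(1)$ choices for the walk. Hence there are $O(NK^6)$ bad pairs in total. For at least half of our primes $\ell$, there are $O(NK^5)$ bad walks. Fix such a prime.

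Apply Lemma \ref{pair}(b) once and (c) twice. All but $O(\varrho^2N)$ vertices of $\cB$ have $\gg K^2$ walks of length $2$ to $S_\ell$. All but $O(\varrho^2N)$ vertices of $\cA$ have $\gg K^3$ walks of length $3$ to $S_\ell$. This stays true if we forbid the label $\ell$. For each of these vertices choose one such walk uniformly and independently. Define $\sigma$ at the vertex by starting from $-k_\ell$ at the far end and solving \eqref{system} modulo $\ell$ along the walk.

Take an edge, not labelled $\ell$, between two of these vertices. With the two chosen walks it forms a walk of length $6$, and its congruence fails only if that walk is bad. A given walk of length $6$ arises in this way with probability $O(K^{-5})$. So some choice leads to $O(N)$ failures. The edges we have ignored number $O(N+\varrho^2NK)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Take $\lfloor(\log X)^2\rfloor$ of the primes in Lemma \ref{modl}, and let $M$ be their product. Then $M$ exceeds every fixed power of $X$. Since $\varrho^2\le(\log X)^{-3}$, the Chinese remainder theorem solves \eqref{system} modulo $M$ on a set of $\gg NK$ edges. Apply Lemma \ref{pair} to this set, and take a spanning tree of the resulting graph with depth $O(\log X/\log P)$.

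The equations on the tree express all the unknowns through the value $\sigma_0$ at the root. After clearing denominators, each other edge $e$ gives an equation $u_e\sigma_0=v_e$ with integer coefficients of size $X^{O(1)}$. These equations have a common solution modulo $M$. So $u_ev_{e'}-u_{e'}v_e$ is divisible by $M$, and hence is zero. Likewise $v_e=0$ if $u_e=0$. Thus \eqref{system} has a rational solution $\sigma$ on this graph, with numerators and denominators $X^{O(1)}$.

We next bound the denominators. Write $\sigma\equiv c/q\pmod 1$ in lowest terms at each vertex. Discard the $O(N\log X)$ edges whose label divides the denominator at the upper end. On each remaining edge, both ends have the same $q$, and $c_y\equiv p^sc_x\pmod q$. Let $S_q,S_q'$ be the upper and lower sets with denominator $q$. Detect the congruence by characters $\chi\bmod q$, and apply Lemma \ref{mix} to $\chi^s$. At most $2s^{\omega(q)}$ of these powers are principal, so
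$$e(S_q,S_q')\ll K\Big(\frac{s^{\omega(q)}}{\varphi(q)}\frac{|S_q||S_q'|}N+\varrho\sqrt{|S_q||S_q'|}\Big).$$
Summing over $q>q_0$ gives $O\big((q_0^{-1/2}+\varrho)NK\big)$. So $\gg NK$ edges have the same bounded denominator $Q$.

Finally, for real $x$ and $y$ put $T(x)=(\theta_x-\sigma(x))x^s$ and $T(y)=(\theta_y-\sigma(y))y^s$. Subtracting \eqref{system} from \eqref{approx} gives $T(x)-T(x/p)\ll\eta^{-s}$ on our large set. Partition both ranges into the tame sets on which $\lfloor\eta^sT\rfloor$ is constant. Each upper set is related to $O(1)$ lower sets, and conversely. By Lemma \ref{mix} and the Cauchy--Schwarz inequality, the upper sets of measure below $c$ carry pairs of total measure $O(c+\varrho)$. For small $c$, one of the $O(1/c)$ other upper sets therefore carries a large subset. On it $T(x)=T_0+O(\eta^{-s})$ for a constant $T_0$. This is \eqref{goal} with $T=QT_0$.
\end{proof}

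\section{Type II estimate}

\noindent In this section we prove Theorem \ref{typeII}. We pass to subsequences of $X$ without comment.

\begin{Lemma}\label{elem}
Let $\phi$ and $\Psi$ be real polynomials.
\begin{enumerate}
\item[(a)] If $\phi(p\,\cdot)\sim0$ on $I_{x/p}$ for two primes $p\sim P$, then $\phi\sim0$ on $I_x$.
\item[(b)] If $\Psi(\cdot/x)\sim0$ on $I_x$ for a set of $x\in[X,3X]$ of measure $\gg1$, then $\Psi(t)-\Psi(1)\ll1$ for $|t-1|\le\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on the degree $s$. Let $\theta$ be $s!$ times the leading coefficient. In (a), $\theta$ is within $O(H^{-s})$ of fractions with denominators $p_1^s$ and $p_2^s$. These fractions must coincide. So $\|\theta\|\ll H^{-s}$ and we can lower the degree. In (b), $\|\theta x^{-s}\|\ll H^{-s}$ on a set of measure $\gg1$, which forces $\theta\ll\eta^{-s}$. Now subtract $\theta(t-1)^s/s!$.
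\end{proof}

\subsection{Reduction to equidistributed sequences}
We use two results from \cite{GT2}.

The first is the equidistribution criterion (Theorem 2.9 there). A sequence $\g$ fails to be totally $\epsilon$-equidistributed on $I_x$, for some fixed $\epsilon$, precisely when $\chi\circ\g\sim0$ for a nontrivial horizontal character $\chi$ of bounded size. In that case (Proposition 9.2) we have $\g=\varepsilon\g'\gamma$. Here $\varepsilon$ is a polynomial sequence bounded on $I_x$, the sequence $\g'$ takes values in a proper rational subgroup, $\gamma$ is rational with $\gamma\Gamma$ periodic, and all complexities are bounded.

The second is the factorization theorem (Theorem 1.19). Given $M_0$ and $A$, every $\g$ has a factorization of this shape, with a subgroup that need not be proper, of complexity $M\in[M_0,M_0^{O_A(1)}]$. The factor $\g'$ is totally $M^{-A}$-equidistributed in its subnilmanifold.

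As in \cite[Section 2]{GT3}, either factorization lets us split a sum into progressions on which $\gamma\Gamma$ is constant and $\varepsilon$ is nearly constant.

Put $F=\beta^{[P]}$. For a progression $J\subset I_x$ we have $\sum_J|F|\ll|J|+o(H)$. Cut $[X,3X]$ into \emph{blocks} of length about $H/2$, and suppose that the theorem is false. Then a positive proportion of the blocks $I$ have a sequence $\g_I$ and a progression $J_I\subset I$ with
\begin{equation}\label{corr}
\Big|\sum_{n\in J_I}F(n)\psi(\g_I(n)\Gamma)\Big|\gg H .
\end{equation}
Among all $G/\Gamma$ and $\psi$ for which this happens along a subsequence, choose one with $\dim G$ minimal, and normalize so that $|\psi|\le1$. There are finitely many nilmanifolds of a given complexity, and bounded sets of Lipschitz functions are precompact. So, by minimality and the first factorization, we may assume that the $\g_I$ are totally $o(1)$-equidistributed.

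By Fourier expansion along the centre $Z(G)$, we may also assume that $\psi$ transforms by a character of $Z(G)$. The identity component of its kernel can be divided out, so it is trivial by minimality. Hence either $G$ is trivial, or $\dim Z(G)=1$ and the character is nontrivial.

For $x\in I$ put $\g_x=\g_I$. After right multiplication by $\Gamma$-valued sequences, this family is tame.

\begin{Lemma}\label{relation}
There is a tame family $\g'_y$ such that, for all $(x,p)$ in a large set, the block of $x$ satisfies \eqref{corr} and
\begin{equation}\label{rel}
\g_x(pm)\Gamma=\varepsilon(m)\g'_y(m)\Gamma\qquad(m\in\Z,\ y=x/p),
\end{equation}
where $\varepsilon$ is a polynomial sequence that depends on $(x,p)$ and is bounded on $I_y$.
\end{Lemma}

\begin{proof}
We may assume that $G$ is nontrivial. By \eqref{corr}, for a large set of $(x,p)$ the function $m\mapsto1_{J_I}(pm)\psi(\g_x(pm)\Gamma)$ has normalized inner product $\gg1$ with $\bar\beta$ on $I_y$. By the criterion and Lemma \ref{elem}(a), we may assume that each $\g_x(p\,\cdot)$ is totally $o(1)$-equidistributed on $I_y$.

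Fix $y$. Among these functions choose a maximal subfamily whose mutual inner products are below a small constant. By the Cauchy--Schwarz inequality it has bounded size. So for each $\g_1=\g_x(p\,\cdot)$ there is a $\g_0$, from a bounded list depending only on $y$, such that $\psi(\g_0\Gamma)\overline{\psi(\g_1\Gamma)}$ has sum $\gg|I_y|$ on some progression in $I_y$.

Apply the factorization theorem to $(\g_0,\g_1)$ in $G\times G$, with $M_0$ and $A$ large, and let $G'$ be the resulting subgroup. Both projections of $G'$ are onto, since $\g_0$ and $\g_1$ are equidistributed. So $\{a:(1,a)\in G'\}$ is a connected normal subgroup of $G$. If it were nontrivial, it would contain $Z(G)$. Then $\psi\otimes\bar\psi$ would have mean zero on every translate of a closed $G'$-orbit, and the sum above would be $O(|I_y|/M_0)$, a contradiction.

Hence $G'$ is the graph of an automorphism $\alpha$, and
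$$\g_1(m)\Gamma=\varepsilon(m)\,\alpha(\g_0(m))\,\gamma(m)\Gamma$$
with $\varepsilon$ bounded. There are boundedly many possibilities for $\g_0$, for $\alpha$ and for the periodic sequence $\gamma\Gamma$. For each $y$ keep the primes $p$ that give the most frequent triple, and let $\g'_y$ be one of their sequences $\g_1$. These choices can be made constant on $X^{O(1)}$ intervals of $y$.
\end{proof}

\subsection{The abelian case}
If $G$ is abelian, then \eqref{corr} is a correlation with a polynomial phase $e(\phi_x(n))$, where $\phi_x=0$ if $G$ is trivial. By Lemma \ref{relation} and Proposition \ref{rigid}, we have $Q\phi_x\sim\Phi(\cdot/x)$ for a set of $x$ of measure $\gg1$. So $e(\phi_x(n)-\Phi(n/x)/Q)$ is the product of a function of bounded period and a function with derivative $O(1/H)$.

By the pigeonhole principle there are a class $a\bmod q$ with $q\ll1$, and a restriction $\Omega(t)$ of $e(\Phi(t)/Q)$ to a subinterval of $[1-\eta,1+\eta]$, such that
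$$S(x)=\frac1{\eta x}\sum_{n\equiv a\ (q)}F(n)\Omega(n/x)$$
has absolute value $\gg1$ on a set of measure $\gg1$. On the other hand,
$$S(x)=\E_p\,R_{a\bar p}(x/p),\qquad R_c(y)=\frac1{\eta y}\sum_{m\equiv c\ (q)}\beta(m)\Omega(m/y),$$
and the $R_c$ are bounded and tame. Pair this identity with $\bar S$, detect the class of $p$ by characters, and apply Lemma \ref{mix}. We get
$$\int_X^{3X}|S(x)|^2\frac{dx}x\ll\sup_{c,x}\Big|\frac1{L_P}\int_P^{2P}R_c\Big(\frac xv\Big)\frac{dv}{v\log v}\Big|+\varrho .$$
In each term $m$ substitute $t=mv/x$. For each $t$, the resulting sum over $m$ is $o(1)$ by \eqref{meanzero} and partial summation. So the right-hand side is $o(1)$, a contradiction.

\subsection{The nonabelian case}
Project to a rational two-step quotient of $G$ whose commutator subgroup has dimension one. In Mal'cev coordinates it is $\R^d\times\R$, with lattice $\Z^{d+1}$ and group law
$$(v,z)(v',z')=(v+v',\,z+z'+B(v,v')).$$
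Here $B$ is an integral bilinear form and $\langle v,v'\rangle=B(v,v')-B(v',v)$ is not identically zero. Write $\g\approx\g'$ if $\g=\varepsilon\g'\gamma$, with polynomial sequences $\varepsilon$ bounded on the interval in question and $\gamma$ lattice valued. For an integer $Q\ll1$, the automorphism $(v,z)\mapsto(Qv,Q^2z)$ respects this relation. It also preserves equidistribution, by the criterion. We apply such automorphisms freely.

Let $\g_x=(v_x,z_x)$ and $\g'_y=(v'_y,z'_y)$. Apply Proposition \ref{rigid} to the $d$ horizontal coordinates of \eqref{rel} in turn. After passing to equivalent tame families, we may assume that
$$v_x(n)=V(n/x),\qquad v'_y(m)=V(m/y)$$
for one vector $V$ of polynomials. In $\g_x(p\,\cdot)=\varepsilon\g'_y\gamma$, the horizontal part of $\gamma$ is now bounded on $I_y$. It is therefore a bounded constant $j\in\Z^d$, and we may assume that $j$ does not depend on $(x,p)$. The last coordinate reads
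$$z_x(p\,\cdot)\sim z'_y+\langle V(\cdot/y),j\rangle .$$
One more application of Proposition \ref{rigid} gives a polynomial map $\Phi=(V,Z)$ with
\begin{equation}\label{model}
\g_x\approx\Phi(\cdot/x)
\end{equation}
for a set of $x$ of measure $\gg1$. Since $\g_x$ is equidistributed, the oscillation of $u\cdot V$ on $[1,1+\eta]$ tends to infinity for each fixed nonzero $u\in\Z^d$. By van der Corput's lemma for oscillatory integrals, the points
\begin{equation}\label{equi}
\big((\tau-1)/\eta,\ V(\tau)-V(1)\bmod1\big),\qquad1\le\tau\le1+\eta,
\end{equation}
become equidistributed in $[0,1]\times\R^d/\Z^d$.

Recall that $\g_x$ was originally constant on blocks. By the Cauchy--Schwarz inequality, a positive proportion of $\tau\in[1,1+\eta]$ have the following property: for a set of $x$ of measure $\gg1$, both $x$ and $x/\tau$ satisfy \eqref{model} and lie in the same block. For these $\tau$ and $x$ we have
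$$\Phi(\tau n/x)=\varepsilon(n)\Phi(n/x)\gamma(n).$$
By Lemma \ref{elem}(b), $V(\tau t)-V(t)$ varies by $O(1)$ for $|t-1|\le\eta$. So the horizontal part of $\gamma$ is a constant $k\in\Z^d$, and
$$\zeta=V(\tau)-V(1)-k\ll1 .$$
We may assume that $k$ depends only on $\tau$. The last coordinate gives $\Psi(\cdot/x)\sim0$, where
$$\Psi(t)=Z(\tau t)-Z(t)-B\big(V(\tau t)-V(t)-k,\,V(t)\big)-B\big(V(\tau t),k\big).$$
By Lemma \ref{elem}(b) again, $\Psi(t_1)-\Psi(1)\ll1$ for every $t_1\in[1,1+\eta]$.

Put $D=V(t_1)-V(1)$, so that $V(\tau t_1)-V(\tau)=D+O(1)$. Substituting $k=V(\tau)-V(1)-\zeta$ in the last estimate, we obtain
\begin{equation}\label{curv}
\langle D,\zeta\rangle=R(\tau)+O(1),
\end{equation}
where $R$ is a polynomial of bounded degree that depends only on $\Phi$ and $t_1$.

Some coefficient of the linear form $\langle D,\cdot\rangle$ equals $u\cdot D$ for a fixed nonzero $u\in\Z^d$. So we can choose $t_1$ such that the norm of this form tends to infinity. Divide \eqref{curv} by that norm. The polynomial on the right is then bounded on a positive proportion of $[1,1+\eta]$. Along a subsequence it therefore converges to a polynomial $R_0$ in $(\tau-1)/\eta$, while the form converges to a nonzero form $L_0$. Thus a positive proportion of the points \eqref{equi} lie within $o(1)$ of
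$$\{(t,\zeta\bmod1):\ 0\le t\le1,\ |\zeta|\le C_0,\ L_0(\zeta)=R_0(t)\}$$
for some constant $C_0$. This is a compact set of measure zero, which contradicts equidistribution. Theorem \ref{typeII} is proved. \qed

\section{Gowers norm estimate}

\noindent In this section we prove Proposition \ref{gowers}. A \emph{class} $\cN$ consists of the nilsequences $j\mapsto\psi(a^jx)$ on a fixed $(r-1)$-step nilmanifold, with a fixed bound for the Lipschitz norm of $\psi$. With the same averaging as in Section 2.1, put
$$\|F\|_{\cN,N}=\max_{c\text{ good}}\E_x\sup_{\Psi\in\cN,\ J}\frac1N\Big|\sum_{j\in J}F(x+W^2j)\Psi(j)\Big|,$$
where $J$ runs over subintervals of $[N]$. We use four known facts.
\begin{enumerate}
\item[(i)] Restriction to an interval increases the $U^r(\Z)$ norm by at most a constant factor. For $r=2$ this is M.~Riesz's theorem in $L^4$, and the general case follows by differencing.
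\item[(ii)] For $\epsilon>0$ we have $\|F\|_{\cN,N}\ll\epsilon\max_c\E|F|+O_{\cN,\epsilon}(\|F\|_{r,N})$. This follows from (i) and \cite[Proposition 11.2]{GT1}.
\item[(iii)] A function on $[N]$ bounded by $C_0$ is within $\epsilon$, in the $U^r[N]$ norm, of a member of a class that depends only on $C_0$ and $\epsilon$. This follows from the inverse theorem \cite{GTZ} by the usual energy increment.
\item[(iv)] If $0\le F\le\nu$ on $[N]$, there is a function with values in $[0,1]$ whose $U^r[N]$ distance from $F$ tends to $0$ with $\|\nu-1\|_{U^{2r}[N]}$. This is \cite[Corollary 4.4]{DK}, applied in a cyclic group to which $\nu$ is extended by $1$.
\end{enumerate}

\begin{Lemma}\label{nil}
For every class $\cN$ we have $\|\tilde b^{[P]}-1\|_{\cN,N}=o_w(1)$.
\end{Lemma}

\begin{proof}
Fix $D$ and put $N_0=\lceil N/P\rceil$. Cut each good class modulo $W^2$, in the range $m\asymp X/P$, into runs of $N_0$ terms. By Remark \ref{avg}, the $4^r$-th power of the $U^{2r}$ norm of $\nu-1$ has mean $o_w(1)$ over these runs, for a suitable starting point. Apply (iv) on each run, and use (i) and \eqref{ub}. We obtain a function $\beta$ with values in $[0,C_D]$, supported on good integers, such that
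$$\|\tilde b-\beta\|_{r,N_0}\ll e^{-D/2}+o_w(1).$$
In particular $\beta$ has mean $O(1)$ on each good class.

Let $Q=Q(X)$ be a multiple of $W^2$ that is eventually divisible by every fixed integer, and put
$$\mathcal MF(m)=\E_{i\le X/(PQ^2)}F(m+Qi).$$
If $Q$ grows slowly enough, \eqref{means} shows that on good classes $\mathcal M\tilde b$ is within $o(1)$ of the average of $\prod_{\ell\mid Q,\,\ell>w}b_\ell$ over classes modulo $Q$. Every Gowers inner product on $\Z_\ell$ of copies of $b_\ell$ and $1$ equals $1+O(\ell^{-2})$. Also, averaging over translates does not increase a Gowers norm. Hence $\|\mathcal M\tilde b-1\|_{r,N_0}=o_w(1)$. On good integers we can therefore write
$$\tilde b-1=(\beta-\mathcal M\beta)+E,\qquad\|E\|_{r,N_0}\ll e^{-D/2}+o_w(1),$$
where $|E|$ has mean $O(1)$ on each good class. Consequently
$$\tilde b^{[P]}-1=(\beta-\mathcal M\beta)^{[P]}+E^{[P]}+(1^{[P]}-1).$$

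The bounded function $\beta-\mathcal M\beta$ satisfies \eqref{meanzero}, by the choice of $Q$. So Theorem \ref{typeII}, with $W^2N$ in place of $H$, shows that the first term has $\|\cdot\|_{\cN,N}$ norm $o(1)$. The class $\cN$ is closed under restriction to progressions, so $\|E^{[P]}\|_{\cN,N}\ll\|E\|_{\cN,N_0}$. By (ii), this is as small as we wish when $D$ and then $w$ are large. Finally, $\|1^{[P]}-1\|_{r,N}=o_w(1)$ by Remark \ref{avg}, and (ii) applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gowers}]
Let $F=\tilde b^{[P]}-1$ and $F_x(j)=F(x+W^2j)$. By \eqref{ub} we have $\|F\|_{r,N}\ll1$. Fix $D$. On each interval, apply (iv) to $(b^\flat)^{[P]}\le C_D\nu^{[P]}$, and then apply (iii). We obtain nilsequences $\Psi_x$, from a class independent of $w$, such that
$$\big(\E_x\|F_x-\Psi_x\|_{U^r[N]}^{2^r}\big)^{1/2^r}\ll e^{-D/2}+o_w(1).$$
In the expansion of $\|F_x\|_{U^r[N]}^{2^r}$, replace all but one of the copies of $F_x$ by $\Psi_x$. By the Gowers--Cauchy--Schwarz and H\"older inequalities, this changes the average over $x$ by $O(e^{-D/2})+o_w(1)$.

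Once the $r$ differences are fixed, the product of the translates of $\Psi_x$ and their conjugates is the restriction to an interval of a member of a class $\cN$. This class depends only on $D$. Hence
$$\|F\|_{r,N}^{2^r}\ll e^{-D/2}+\|F\|_{\cN,N}+o_w(1).$$
Apply Lemma \ref{nil}, and let first $w$ and then $D$ tend to infinity.
\end{proof}

\end{document}
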